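\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ta}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof that inhomogeneous bad is winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

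\begin{abstract}
We give a short proof of the theorem of Datta and Shao that weighted inhomogeneous badly approximable vectors in $\R^d$ form a hyperplane absolute winning set. The proof includes the homogeneous theorem of Beresnevich--Nesharim--Yang. It uses only basic properties of covolumes, and needs no quantitative nondivergence, fractal measures or determinacy. The shift may be any Lipschitz map. For positive weights the same argument answers the question of Datta and Shao about the dual set.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the winning theorem of Datta and Shao \cite[Theorem 1]{DS}. The second part of \cite{DS}, on null sets in manifolds, is independent of that theorem and is not discussed here.

A \emph{weight} is a vector $\bw\in\R^d$ with nonnegative entries of sum $1$. For a map $\ta=(\theta_i):\R^d\to\R^d$, put
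\begin{equation}\label{def:bad}
\Bad_{\ta}(\bw):=\Big\{\bx\in\R^d:\ \liminf_{q\in\Z,\ |q|\to\infty}|q|\max_{i:\,w_i>0}|qx_i-\theta_i(\bx)|_{\Z}^{1/w_i}>0\Big\},
\end{equation}
where $|y|_\Z=\min_{p\in\Z}|y-p|$. Letting the coordinates of weight zero enter the maximum, under any convention, could only enlarge this set. We write $\Bad(\bw)$ when $\ta=\mathbf 0$.

\subsection{Hyperplane absolute winning}
Kleinbock \cite{Kl} asked whether $\Bad(\bw)$ is winning for Schmidt's game. In the plane this was proved by An \cite{An}, and Nesharim and Simmons \cite{NS} obtained the stronger property of being \emph{hyperplane absolute winning} (HAW). Beresnevich, Nesharim and Yang \cite{BNY} then showed that $\Bad(\bw)$ is HAW in every dimension. With a shift, winning was established by Einsiedler and Tseng \cite{ET} for equal weights and by An, Beresnevich and Velani \cite{ABV} in the plane. Datta and Shao \cite{DS} proved the following theorem for shifts of the form $\ta(\bx)=(\theta_i(x_i))$. Our proof does not need this restriction.

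\begin{theorem}\label{thm:main}
For every weight $\bw\in\R^d$ and every Lipschitz map $\ta:\R^d\to\R^d$, the set $\Bad_{\ta}(\bw)$ is HAW.
\end{theorem}

By \cite{BFKRW}, it follows that any countable intersection of images of such sets under $C^1$ diffeomorphisms of $\R^d$ is winning and has full Hausdorff dimension.

The proof in \cite{DS} is built on top of the strategy of \cite{BNY}, which has three substantial inputs. The first is a reduction, through Borel determinacy, to supports of Ahlfors regular absolutely decaying measures. The second is the Cantor potential game \cite{BHNS} on those supports. The third is the quantitative nondivergence theorem of Kleinbock, Lindenstrauss and Weiss \cite{KLW}. The recent homogeneous results of Wu on matrices and general flows \cite{Wu1,Wu2}, and of Datta and Shao on manifolds \cite{DS2}, rest on the same three inputs.

We use none of them. To a point $\bx$, a scale $e^{-s}$ and a time $t$ we attach a lattice, and we ask that the logarithm of the covolume of each sublattice be at least a certain convex function of its rank. If this fails, we take the first pair $(s,t)$ where it does, and the worst sublattice. Convexity forces nearby points with the same pair and rank to share this sublattice. A comparison with $(s,t-1)$ and $(s-1,t)$, where nothing has failed yet, then places all these points within $O(e^{-s})$ of one hyperplane. This is the content of \S\ref{sec:key}.

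Several ideas come from earlier work. Adding a second diagonal parameter, with a threshold depending on it, is due to \cite{BNY}. The closest relative of Lemma \ref{lem:back} is the alternative between two diagonal flows in \cite[\S4.1]{Wu1}, which serves there to verify the hypothesis of quantitative nondivergence. Lemma \ref{lem:unique} adapts the uniqueness argument for the Harder--Narasimhan filtration of a lattice \cite{St,Gr}, and exponents quadratic in the rank appear in the height function of \cite{EMM}. Lemma \ref{lem:game} is a form of the potential strategy of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}. Finally, as in \cite{ABV,DS}, the shift is removed by subtracting two inhomogeneous solutions.

\subsection{The dual set}
For a weight with positive entries and $\theta\in\R$, let
\[
\widetilde{\Bad}_\theta(\bw):=\Big\{\bx\in\R^d:\ \liminf_{\bq\in\Z^d,\ \|\bq\|\to\infty}|\bq\cdot\bx-\theta|_\Z\max_i|q_i|^{1/w_i}>0\Big\}.
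\]
Datta and Shao ask in \cite[Problem 5.1]{DS} whether this set is HAW. The answer is a by-product of the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:dual}
For every weight $\bw$ with positive entries and every $\theta\in\R$, the set $\widetilde{\Bad}_\theta(\bw)$ is HAW.
\end{theorem}

\section{Preliminaries}

\subsection{The game}
Balls are closed and $\|\cdot\|$ is the Euclidean norm. A \emph{slab of width $\rho$} is the closed $\rho$-neighbourhood of an affine hyperplane.

\begin{definition}[\cite{BFKRW}]
Bob picks $\beta\in(0,1/3)$ and a ball $B_0\subset\R^d$. Once he has played a ball $B_j$ of radius $r_j$, Alice deletes a slab of width at most $\beta r_j$. Bob answers with a ball $B_{j+1}\subset B_j$ that misses the slab and has radius $r_{j+1}\ge\beta r_j$. A set $S$ is HAW if Alice can always ensure that $\bigcap_jB_j$ meets $S$.
\end{definition}

\begin{definition}
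Let $R,\eps>0$. A set $E\subset\R^d$ is \emph{$(R,\eps)$-flat} if each subset of $E$ of diameter at most $R$ lies in a slab of width $\eps R$. We call $R$ the \emph{scale}.
\end{definition}

\begin{lemma}\label{lem:game}
Let $S\subset\R^d$. Suppose that for all $\gamma,\delta>0$ the complement of $S$ is covered by countably many sets $E_\nu$, where $E_\nu$ is $(R_\nu,\eps_\nu)$-flat, $R_\nu\le\delta$, and
\begin{equation}\label{eq:sum}
\sum_{\nu:\ R\le R_\nu\le eR}\eps_\nu^\gamma\le\delta\qquad\text{for every }R>0.
\end{equation}
Then $S$ is HAW.
\end{lemma}

\begin{proof}
Let $\beta$ and $B_0$ be given. By compactness and scaling there is $J=J(d,\beta)\ge2$ with the following property. To each ball $B$ of radius $r$ one can assign $J$ slabs of width $\beta r$ so that, for every slab $A$ of width at most $\beta r/2$, one of them contains $A\cap B$. Choose $\gamma>0$ with $\lambda:=\beta^{-\gamma}(1-1/J)<1$. Then choose $\delta\in(0,r_0]$ with
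\[
\lceil\log(1/\beta)\rceil(2/\beta)^\gamma\delta\le(1-\lambda)(\beta/2)^\gamma,
\]
and take the corresponding cover.

Alice keeps a list of slabs. At turn $j$, for each $\nu$ with $2r_j\le R_\nu\le2r_j/\beta$, she adds a slab of width $\eps_\nu R_\nu$ containing $E_\nu\cap B_j$. Let $\Phi_j$ be the sum of $(\mathrm{width}/r_j)^\gamma$ over all entries so far that meet $B_j$. By \eqref{eq:sum}, the entries added at turn $j$ contribute at most $(1-\lambda)(\beta/2)^\gamma$.

Alice can maintain the bound $\Phi_j\le(\beta/2)^\gamma$, which holds for $j=0$. Indeed, under this bound every entry meeting $B_j$ has width at most $\beta r_j/2$. So one of the $J$ slabs assigned to $B_j$ covers, inside $B_j$, entries that account for at least $\Phi_j/J$. She deletes that slab, and then
\[
\Phi_{j+1}\le\lambda\Phi_j+(1-\lambda)(\beta/2)^\gamma\le(\beta/2)^\gamma .
\]

Suppose that $r_j\to0$ and that the point of $\bigcap_jB_j$ lies in some $E_\nu$. At the first turn with $2r_j\le R_\nu$, a slab containing this point is listed. It meets all later balls, so $\Phi_j\to\infty$, a contradiction. Hence the point lies in $S$. Since $B_0$ is arbitrary and Bob can always take $r_{j+1}=\beta r_j$, this also shows that $S$ is dense. So Alice wins as well when $r_j\not\to0$, because $\bigcap_jB_j$ then contains a ball.
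\end{proof}

\subsection{Covolumes}
Let $D=n+1\ge2$, and let $\be_0,\dots,\be_n$ be the standard basis of $\R^D$. For $g\in\mathrm{GL}_D(\R)$ and a rational subspace $V\subset\R^D$ of dimension $k$, put
\[
h(g,V):=\log\|g\bv_1\wedge\dots\wedge g\bv_k\|,\qquad h(g,\{0\}):=0,
\]
where $\bv_1,\dots,\bv_k$ is a basis of $V\cap\Z^D$. For fixed $g$, only finitely many $V$ have $h(g,V)$ below a given bound. We use three standard facts:
\begin{align}
h(g'g,V)&\le h(g,V)+k\log\|g'\|,\label{eq:op}\\
h(g,V\cap W)+h(g,V+W)&\le h(g,V)+h(g,W),\label{eq:submod}\\
h(g,\bz^\perp)&=\log|\det g|+\log\|(g^{T})^{-1}\bz\|.\label{eq:cross}
\end{align}
Here $\|g'\|$ is the operator norm, $W$ is another rational subspace, and $\bz\in\Z^D$ is primitive. Inequality \eqref{eq:submod} follows from Hadamard's inequality after projecting orthogonally along $g(V\cap W)$; see \cite[Lemma 5.6]{EMM}. Identity \eqref{eq:cross} holds because the cross product of a basis of $\bz^\perp\cap\Z^D$ is $\pm\bz$.

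\begin{lemma}\label{lem:convex}
Let $k\ge1$ and $\pi_i:=\max\{z_i^2:\bz\in gV,\ \|\bz\|=1\}$ for $0\le i\le n$. Then $\sum_i\pi_i=k$, and for all real $b_0,\dots,b_n$,
\[
h\big(\diag(e^{b_0},\dots,e^{b_n})g,V\big)-h(g,V)\ge\sum_{i=0}^nb_i\pi_i .
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_k$ be an orthonormal basis of $gV$. By Cauchy--Schwarz, $\pi_i=\sum_j\langle\xi_j,\be_i\rangle^2$, so $\sum_i\pi_i=k$. Put $b=\diag(b_i)$ and $\varphi(\tau)=\log\|e^{\tau b}\xi_1\wedge\dots\wedge e^{\tau b}\xi_k\|$. In coordinates, $2\varphi$ is the logarithm of a sum of exponentials with nonnegative coefficients, so $\varphi$ is convex. The product rule gives $\varphi'(0)=\sum_j\langle b\xi_j,\xi_j\rangle=\sum_ib_i\pi_i$. The claim is the inequality $\varphi(1)-\varphi(0)\ge\varphi'(0)$.
\end{proof}

\section{Hyperplane absolute winning: Theorem \ref{thm:main}}

\subsection{Preparation}
Order the coordinates so that $w_1\ge\dots\ge w_n>0$ are the nonzero weights, and let $D=n+1$. For $\ba=(a_0,\dots,a_n)\in\R^D$ and $\bx\in\R^d$, write
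\[
f_\ba(\bx):=a_0+a_1x_1+\dots+a_nx_n,\qquad u_\bx\ba:=(f_\ba(\bx),a_1,\dots,a_n).
\]
For integers $s,t\ge0$, put
\begin{gather*}
g_{s,t}:=\diag(e^t,e^{\alpha_1},\dots,e^{\alpha_n}),\qquad \alpha_i=\alpha_i(s,t):=\max\{-w_it,\ t-s\},\\
\ell=\ell(s,t):=\log\det g_{s,t}=\sum_{i=1}^n\max\{0,\ (1+w_i)t-s\}\in[0,Dt].
\end{gather*}
When $s\ge(1+w_1)t$, the matrix $g_{s,t}$ is the usual $g_t=\diag(e^t,e^{-w_1t},\dots,e^{-w_nt})$. The reason for the general definition is that $\|g_{s,t}u_\bx\ba\|$ is comparable to the maximum of $\|g_tu_\by\ba\|$ over $\|\by-\bx\|\le e^{-s}$.

Let $\eta:=w_n/(2D^3)$, and let $M\ge D$ be a parameter. For a rational subspace $V\subset\R^D$ of dimension $k$, define
\begin{equation}\label{def:Psi}
\Psi_\bx(s,t,V):=h(g_{s,t}u_\bx,V)+kDM-k^2m,\qquad m=m(s,t):=M+\eta\,\ell(s,t).
\end{equation}
Let $X$ be the set of $\bx\in\R^d$ such that $\Psi_\bx(s,t,V)\ge0$ for all $s,t,V$.

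\subsection{The sets to be avoided}
For each $\bx\notin X$, choose a pair $(s,t)$ with $\min_V\Psi_\bx(s,t,V)<0$ and with $s+t$ as small as possible. Then choose a subspace $V_\bx$ attaining this minimum. Let $E_{s,t,k}$ be the set of $\bx\notin X$ for which the chosen pair is $(s,t)$ and $\dim V_\bx=k$. The next lemma is the main step, and is proved in \S\ref{sec:key}.

\begin{lemma}\label{lem:key}
If $E_{s,t,k}$ is nonempty, then
\begin{equation}\label{eq:range}
1\le k\le n,\qquad m<s<(1+w_1)t+1,
\end{equation}
and $E_{s,t,k}$ is $(e^{-s+m/D},Ke^{-m/D})$-flat, where $K$ depends only on $\bw$.
\end{lemma}

The shift matters only on $X$. Put $c:=e^{-nM}/(4D)$. Let $\bx\in X$, let $t\ge0$ be an integer and let $(q,\bp)\in\Z\times\Z^n$ be primitive. By \eqref{eq:cross}, the inequality $\Psi_\bx(2t,t,(q,\bp)^\perp)\ge0$ says that the vector with entries $e^{-t}q$ and $e^{w_it}(p_i-qx_i)$ has length at least $e^{-nM}$. Hence, for every nonzero integer vector $(q,\bp)$,
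\begin{equation}\label{eq:hom}
\max\Big\{e^{-t}|q|,\ \max_{1\le i\le n}e^{w_it}|qx_i-p_i|\Big\}>4c .
\end{equation}
Given $\sigma\in(0,c]$, let $F_t$ be the set of $\bx\in X$ for which some $(q,\bp)\in\Z\times\Z^n$ satisfies
\begin{equation}\label{def:F}
ce^{t-1}<|q|\le ce^t,\qquad|qx_i-p_i-\theta_i(\bx)|\le\sigma e^{-w_it}\quad(1\le i\le n).
\end{equation}
Let $L$ be a Lipschitz constant for $\ta$.

\begin{lemma}\label{lem:inhom}
Every $\bx\in X\setminus\Bad_{\ta}(\bw)$ lies in $F_t$ for arbitrarily large $t$. If $Le^{-t}\le\sigma$, then $F_t$ is $(e^{-(1+w_1)t},9\sigma/c)$-flat.
\end{lemma}

\begin{proof}
If $\bx\notin\Bad_{\ta}(\bw)$ and $\kappa>0$, there are arbitrarily large $|q|$ with $|qx_i-\theta_i(\bx)|_\Z\le(\kappa/|q|)^{w_i}$ for all $i\le n$. Define $t$ by $ce^{t-1}<|q|\le ce^t$. Then \eqref{def:F} holds for some $\bp$, provided $\kappa$ is so small that $(e\kappa/c)^{w_i}\le\sigma$ for all $i\le n$.

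Now let $Le^{-t}\le\sigma$. Take $\bx,\by\in F_t$ with $\|\bx-\by\|\le e^{-(1+w_1)t}$, and let $(q,\bp)$, $(q',\bp')$ be corresponding solutions of \eqref{def:F}. Since $|\theta_i(\bx)-\theta_i(\by)|\le\sigma e^{-w_it}$, we have
\begin{equation}\label{eq:diff}
|(qx_i-p_i)-(q'y_i-p_i')|\le3\sigma e^{-w_it}\qquad(1\le i\le n).
\end{equation}
As $|q'||x_i-y_i|\le ce^{-w_it}$, this gives $|(q-q')x_i-(p_i-p'_i)|\le4ce^{-w_it}$. Also $|q-q'|\le2ce^t$, so \eqref{eq:hom} forces $(q,\bp)=(q',\bp')$. Then \eqref{eq:diff} with $i=1$ yields
\[
|x_1-y_1|\le3\sigma e^{-w_1t}/|q|\le(9\sigma/c)\,e^{-(1+w_1)t}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:key}}\label{sec:count}
Let $\gamma,\delta>0$ be given. We verify the hypothesis of Lemma \ref{lem:game}.

By \eqref{eq:range}, the scale $e^{-s+m/D}$ of a nonempty $E_{s,t,k}$ is at most $e^{-M/2}$. Fix $R>0$ and an integer $j\ge0$, and consider the nonempty $E_{s,t,k}$ with scale in $[R,eR]$ and $j\le\ell<j+1$. These conditions confine $s$ to an interval of length less than $2$. Given $s$, there are at most $j+2$ values of $t$, because $-1<(1+w_1)t-s\le\ell<j+1$. So the total contribution of the sets $E_{s,t,k}$ to \eqref{eq:sum} is at most
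\[
2nK^\gamma e^{-\gamma M/D}\sum_{j\ge0}(j+2)e^{-\gamma\eta j/D}.
\]
Choose $M\ge D$ so that this is at most $\delta/2$ and $e^{-M/2}\le\delta$. This fixes $c$.

Next choose $\sigma\in(0,c]$ with $(9\sigma/c)^\gamma\le\delta/2$, and $t_0\ge0$ with $Le^{-t_0}\le\sigma$ and $e^{-t_0}\le\delta$. The sets $F_t$ with $t\ge t_0$ have scales at most $\delta$. At most one of these scales lies in $[R,eR]$, so these sets contribute at most $\delta/2$ to \eqref{eq:sum}. They cover $X\setminus\Bad_{\ta}(\bw)$, while the sets $E_{s,t,k}$ cover $\R^d\setminus X$. The theorem follows from Lemma \ref{lem:game}. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
Fix $s,t,k$, and let $\bx\in E_{s,t,k}$. We first prove \eqref{eq:range}. The function $\Psi_\bx(s,t,\cdot)$ equals $0$ at $\{0\}$ and $(1-\eta D^2)\ell\ge0$ at $\R^D$. Hence $1\le k\le n$.

Let $\omega$ be the wedge product of a basis of $V_\bx\cap\Z^D$. The map $u_\bx$ preserves the coordinates of $\omega$ that do not involve $\be_0$, and it fixes $\omega$ if they all vanish. So $u_\bx\omega$ has a nonzero integer coordinate. All diagonal entries of $g_{s,t}$ are at least $e^{t-s}$, whence $h(g_{s,t}u_\bx,V_\bx)\ge k(t-s)$. Since $\Psi_\bx(s,t,V_\bx)<0$ and $t\ge D\eta\ell$, we obtain
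\[
s>(D-k)M+t-k\eta\ell\ge M+\eta\ell=m .
\]
If $s-1\ge(1+w_1)t$, then $g_{s-1,t}=g_{s,t}$, which contradicts the minimality of $s+t$. This proves \eqref{eq:range}. In particular $s,t\ge1$.

\begin{lemma}\label{lem:unique}
If $\bx,\by\in E_{s,t,k}$ and $\|\bx-\by\|\le e^{-s+m/D}$, then $V_\bx=V_\by$.
\end{lemma}

\begin{proof}
Write $V=V_\bx$ and $W=V_\by$, and omit $s,t$ from the notation. By symmetry we may assume $\Psi_\by(W)\le\Psi_\bx(V)$. We have $gu_\bx=(gu_{\bx-\by}g^{-1})gu_\by$. Since $t-\alpha_i\le s$ and $m\ge D$,
\[
\|gu_{\bx-\by}g^{-1}\|\le1+e^s\|\bx-\by\|\le1+e^{m/D}<e^{2m/D}.
\]
So \eqref{eq:op} gives $\Psi_\bx(W)<\Psi_\by(W)+2m\le\Psi_\bx(V)+2m$.

If $V\ne W$, then $V\cap W$ and $V+W$ have dimensions $k-j$ and $k+j$ for some $j\ge1$. As $V$ minimizes $\Psi_\bx$, inequality \eqref{eq:submod} gives
\[
2\Psi_\bx(V)\le\Psi_\bx(V\cap W)+\Psi_\bx(V+W)\le\Psi_\bx(V)+\Psi_\bx(W)-2j^2m<2\Psi_\bx(V),
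\]
which is absurd.
\end{proof}

Put $N(\ba):=\big(\sum_{i=1}^ne^{2\alpha_i(s,t)}a_i^2\big)^{1/2}$. This quantity does not depend on $\bx$.

\begin{lemma}\label{lem:back}
Let $\bx\in E_{s,t,k}$.
\begin{enumerate}
\item[(i)] Every $\ba\in V_\bx$ satisfies $e^t|f_\ba(\bx)|\le2e^2w_n^{-1/2}N(\ba)$.
\item[(ii)] There are $\ba\in V_\bx$ and $i\ge1$ with $a_i\ne0$ and $N(\ba)\le\eta^{-1/2}e^{t-s+1}|a_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s',t')$ be either $(s,t-1)$ or $(s-1,t)$, and write $g_{s,t}=\diag(e^{b_i})g_{s',t'}$. Then $\ell(s,t)-\ell(s',t')=\sum_ib_i$. Apply Lemma \ref{lem:convex} to $g=g_{s',t'}u_\bx$ and $V=V_\bx$. By the minimality of $s+t$,
\begin{equation}\label{eq:step}
\sum_{i=0}^nb_i(\pi_i-\eta k^2)\le\Psi_\bx(s,t,V_\bx)-\Psi_\bx(s',t',V_\bx)<0 .
\end{equation}

(i) Take $(s',t')=(s,t-1)$. Then $b_0=1$ and $-w_i\le b_i\le1$ for $i\ge1$, so \eqref{eq:step} gives
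\[
\pi_0-\sum_{i=1}^nw_i\pi_i<\eta D^3=\frac{w_n}2.
\]
On the other hand, since $k\le n$,
\[
1-\sum_{i=1}^nw_i\pi_i=\sum_{i=1}^nw_i(1-\pi_i)\ge w_n(n-k+\pi_0)\ge w_n\pi_0 .
\]
Together these give $(1+w_n)\pi_0<1+w_n/2$, and so $\pi_0<1-w_n/4$. Thus, for $\ba\in V_\bx$, the vector $\bz=g_{s,t-1}u_\bx\ba$ satisfies
\[
\frac{w_n}4z_0^2\le(1-\pi_0)\|\bz\|^2\le\sum_{i=1}^nz_i^2\le e^2N(\ba)^2 .
\]
As $z_0=e^{t-1}f_\ba(\bx)$, this is (i).

(ii) Take $(s',t')=(s-1,t)$. Then $b_0=0$ and $b_i\le0$ for $i\ge1$. By \eqref{eq:step}, some $i\ge1$ has $b_i<0$ and $\pi_i>\eta$. The inequality $b_i<0$ forces $\alpha_i(s-1,t)=t-s+1$. Choose $\ba\in V_\bx$ such that $\bz=g_{s-1,t}u_\bx\ba$ is a unit vector with $z_i^2=\pi_i$. Then
\[
N(\ba)\le\|\bz\|=1<\eta^{-1/2}|z_i|=\eta^{-1/2}e^{t-s+1}|a_i| .\qedhere
\]
\end{proof}

\subsubsection{End of the proof of Lemma \ref{lem:key}}
Let $Y\subset E_{s,t,k}$ be a nonempty set of diameter at most $e^{-s+m/D}$. By Lemma \ref{lem:unique}, all points of $Y$ have the same subspace $V$. Take $\ba\in V$ and $i$ from Lemma \ref{lem:back}(ii), applied at one point of $Y$. Lemma \ref{lem:back}(i), applied to this $\ba$ at each $\by\in Y$, gives
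\[
|f_\ba(\by)|\le Ke^{-s}|a_i|,\qquad K:=2e^3(w_n\eta)^{-1/2}.
\]
Hence $Y$ lies within distance $Ke^{-s}$ of the hyperplane $\{f_\ba=0\}$. This proves Lemma \ref{lem:key} and completes the proof of Theorem \ref{thm:main}. \qed

\section{The dual set: Theorem \ref{thm:dual}}

We keep the notation above, now with $n=d$. Only the sets $F_t$ have to be replaced. Taking $V$ to be a line in the definition of $X$, we get
\begin{equation}\label{eq:lines}
\|g_{s,t}u_\bx\ba\|_\infty>4ce^{\eta\ell}\qquad(\bx\in X,\ \ba\in\Z^D\setminus\{0\}).
\end{equation}
Given $\sigma\in(0,c]$, let $G_{s,t}$ be the set of $\bx\in X$ for which some $\ba\in\Z^D$ satisfies
\[
e^t|f_\ba(\bx)-\theta|\le\sigma,\qquad\max_{i\ge1}e^{-w_it}|a_i|\le c,\qquad ce^{s-t-1}<\max_{i\ge1}|a_i|\le ce^{s-t}.
\]
If $G_{s,t}\neq\emptyset$, the last two conditions give $t<s<(1+w_1)t+1$.

Every $\bx\in X\setminus\widetilde{\Bad}_\theta(\bw)$ lies in sets $G_{s,t}$ with $t$ arbitrarily large. Indeed, given a nonzero integer vector $\bq=(a_1,\dots,a_n)$, take the least $t$ satisfying the second condition, and define $s$ by the third. Then $e^t\le ec^{-1/w_n}\max_i|q_i|^{1/w_i}$. So the first condition holds, with a suitable $a_0$, for infinitely many $\bq$.

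Let $\bx,\by\in G_{s,t}$ have corresponding vectors $\ba,\ba'$, and suppose $\|\bx-\by\|\le e^{-s+\eta\ell}/n$. Then
\[
e^t|f_{\ba-\ba'}(\bx)|\le2\sigma+ce^{\eta\ell},\qquad e^{\alpha_i}|a_i-a_i'|\le2c\quad(1\le i\le n),
\]
so $\ba=\ba'$ by \eqref{eq:lines}. Thus $\by$ is within $(e\sigma/c)e^{-s}$ of the hyperplane $\{f_\ba=\theta\}$. It follows that $G_{s,t}$ is $(e^{-s+\eta\ell}/n,\ (en\sigma/c)e^{-\eta\ell})$-flat. If it is nonempty, its scale is at most $e^{-t/2}$.

Given $\gamma,\delta>0$, choose $M$ as in \S\ref{sec:count}. The count made there shows that the nonempty sets $G_{s,t}$ contribute at most
\[
2(en\sigma/c)^\gamma\sum_{j\ge0}(j+2)e^{-\gamma\eta j}
\]
to \eqref{eq:sum}, and this is at most $\delta/2$ for small $\sigma$. Lemma \ref{lem:game} now applies to the nonempty sets $E_{s,t,k}$ together with the nonempty sets $G_{s,t}$ having $e^{-t/2}\le\delta$. \qed

\section{Future direction}

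Lemma \ref{lem:back} produces a hyperplane directly because $u_\bx$ changes a single coordinate, and does so by an affine function of $\bx$. This is no longer so for matrices or on curved manifolds.

\begin{problem}
Can the argument of \S\ref{sec:key} be adapted to give elementary proofs, and inhomogeneous versions, of the winning theorems in \cite{Wu1} and \cite{DS2}?
\end{problem}

\end{document}
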